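\documentclass{amsart}
\usepackage{amssymb,amsmath,array,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\CCC}{\mathfrak C}
\newcommand{\SSS}{\mathsf S}
\newcommand{\CC}{\mathsf C}
\newcommand{\BD}{\mathsf{BD}}
\newcommand{\dBD}{\mathsf{dBD}}
\newcommand{\Br}{\mathsf{Br}_\delta}
\newcommand{\WD}{\mathrm{WD}}
\newcommand{\op}{\mathcal O}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\ac}{{\text{\rm\textexclamdown}}}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\title{Koszul duality for unital circuit algebras}
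\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The operads of wiring diagrams that govern unital circuit algebras and unital wheeled props are shown to be Koszul, in the curved sense, over any field of characteristic zero. This answers a question of Raynor. The proof rests on a general criterion: the operad underlying a filtered prop is Koszul exactly when the prop is Koszul as a category. For categories of Brauer diagrams, the Koszul dual is computed in terms of one-manifolds with marked maxima and minima. The result is an explicit quasi-free resolution of the operad of wiring diagrams. Its generators include an infinite family of circles, and the homology that appears when these are omitted is determined.
\end{abstract}

\maketitle

\section{Introduction}

Bar-Natan and Dancso introduced circuit algebras to organise finite type invariants of virtual and welded tangles \cite{BND17}. Oriented circuit algebras are the same as wheeled props \cite{DHR20}, and the graded Kashiwara--Vergne group is the automorphism group of one of them \cite{DHR21}. For the ungraded groups, \cite{DHR21} points to the need for circuit algebras whose axioms hold only up to coherent homotopy.

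The usual way to weaken an algebraic structure is to resolve the operad that governs it, and Koszul duality gives small resolutions. Stoeckl \cite{Sto23} and Kaufmann and Ward \cite{KW24} proved Koszulness for the operads governing \emph{nonunital} wheeled props and circuit algebras. Circuit algebras of tangles, however, are unital, since they contain an unknotted strand. Contracting the two ends of this strand creates a closed loop, and the governing operad is no longer homogeneous or augmented.

Raynor \cite[Introduction]{Ray24} asks whether the operads of wiring diagrams, which govern unital circuit algebras, are Koszul. She also asks how such a property would be expressed in terms of Brauer diagrams, and whether there is a general formalism behind it. This paper answers these questions. Throughout, $\kk$ is a field of characteristic $0$.

\begin{thm}[Theorem~\ref{thm WD}]\label{intro WD}
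For every palette of colours, the $\kk$-linear operad $\WD$ of wiring diagrams is Koszul. It has a quasi-free resolution $\WD_\infty\to\WD$ whose differential is the sum of a quadratic and a constant term. The generators are indexed by Lie words. Each letter of such a word is either a copy of the empty diagram or an input decorated by a Morse diagram without small circles.
\end{thm}

Here a \emph{Morse diagram} is a Brauer diagram whose components may carry any number of cups and caps, and a circle is \emph{small} if it has just one of each. Since the unit axioms are inhomogeneous, ``Koszul'' is meant in the curved sense of Positselski \cite{Pos93} and Hirsh and Mill\`es \cite{HM12}; see Definition~\ref{def filtered}.

Circuit algebras are lax monoidal functors on a category of Brauer diagrams \cite{Ray24}. The next theorem shows that, for any structure of this kind, Koszulness depends only on the category and not on its monoidal product.

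\begin{thm}[Theorem~\ref{thm prop}]\label{intro prop}
The operad underlying a filtered prop $\CC$ is Koszul if and only if $\CC$ is Koszul as a linear category.
\end{thm}

Table~\ref{table} lists the three props to which this is applied.

\begin{table}[htb]
\centering
\begin{tabular}{|p{.1\linewidth}|p{.38\linewidth}|p{.38\linewidth}|}
\hline
\textbf{Prop}&\textbf{Lax monoidal functors}&\textbf{Koszul dual spanned by}\\
\hline\hline
$\dBD$& nonunital circuit algebras & Morse diagrams without cups\\
\hline
$\BD$& unital circuit algebras & Morse diagrams without small circles\\
\hline
$\Br$& unital circuit algebras with loop value $\delta$& all Morse diagrams\\
\hline
\end{tabular}
\vskip 1ex
\caption{Koszul duals of categories of Brauer diagrams. Diagrams with an odd automorphism are zero. The first row was known; oriented palettes give wheeled props.}\label{table}
\end{table}

The resolution also measures the difficulty caused by loops. Besides the expected coherences for the triangle identities, it has generators indexed by circles with several maxima and minima. These cannot be left out.

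\begin{thm}[Theorem~\ref{thm circles}]\label{intro circles}
In the resolution of the monochrome category of Brauer diagrams, the dg subcategory generated by Morse diagrams without circles has homology freely generated, over the open Brauer diagrams, by commuting classes in degrees $0,4,8,\dots$. In the oriented case, the degrees are $0,2,4,\dots$.
\end{thm}

The closest earlier results are those of \cite{Sto23,KW24}. The Koszul property of the upward and downward (walled) Brauer categories is also known; see Sam and Snowden \cite{SS15} and Powell \cite{Pow25,Pow26}. Operads coloured by groupoids are used here as in Ward \cite{War22}. The proof of Theorem~\ref{intro prop} is a module-theoretic form of Markl's method of distributive laws \cite{Mar96}, and Proposition~\ref{prop lift} is the case of curved Koszul duality that is needed below. The new points are the treatment of cups and loops and the reduction from operads to categories.

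These results supply an operadic model for homotopy circuit algebras. They fall short of the larger questions that motivate such a model: no homotopy circuit algebra of welded foams is constructed, and the Alekseev--Torossian conjecture \cite{AT12}, comparing the Grothendieck--Teichm\"uller and Kashiwara--Vergne groups, is not resolved.

\subsection{Overview}
Section~\ref{sec concepts} fixes conventions and recalls the homological algebra of operads. Theorem~\ref{intro prop} is proved in Section~\ref{sec props}. In Section~\ref{sec BD}, the bar homology of Brauer diagrams is computed from the geometry of some convex cones. Section~\ref{sec WD} deduces Theorem~\ref{intro WD}, and Section~\ref{sec loops} proves Theorem~\ref{intro circles}.

\section{Key operadic concepts}\label{sec concepts}

\subsection{Operads coloured by finite sets}

A \emph{palette} is a set $\CCC$ with an involution $\omega$. A \emph{coloured set} is a finite set with a map to $\CCC$. Let $\SSS$ be the groupoid of coloured sets and colour-preserving bijections, which is symmetric monoidal under disjoint union. It is equivalent to the groupoid of lists of colours used in \cite{Ray24}.

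A \emph{collection} $M$ consists of vector spaces $M(S_1,\dots,S_n;T)$, $n\ge0$. They are contravariant in $S_i\in\SSS$, covariant in $T\in\SSS$, and equivariant for permutations of the inputs. The composite $M\circ N$ is the usual sum over two-level trees, with coinvariants taken for $\SSS$ along the inner edges. Its unit $I$ is unary, with $I(S;T)=\kk\SSS(S,T)$. An \emph{operad} is a monoid for $\circ$. An operad with only unary operations is a linear category that receives a functor from $\kk\SSS$ and has the same objects.

All the groups involved are finite. Hence the category of collections is semisimple, and
\begin{equation}\label{eq Kunneth}
H(M\circ N)\cong H(M)\circ H(N)
\end{equation}
for complexes of collections. Moreover, the automorphism groups in $\SSS$ are products of symmetric groups. Passing to their irreducible representations therefore identifies these operads with ordinary coloured operads.

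Right modules over an operad $Q$ form an abelian category, in which the free modules $N\circ Q$ are projective.

\subsection{Koszul operads}

An operad $Q=\bigoplus_{w\ge0}Q^{(w)}$ with a grading by \emph{weight} is \emph{connected} if $Q^{(0)}=I$. The derived functors of $M\mapsto M\circ_QI$ on graded right modules are denoted by $\Tor^Q_r(M,I)$.

\begin{defn}
A right $Q$-module $M$, graded in nonnegative weights, is \emph{linear} if $\Tor^Q_r(M,I)$ is concentrated in weight $r$ for all $r$. The connected operad $Q$ is \emph{Koszul} if $I$ is linear. In this case, write $Q^\ac=\bigoplus_r\Tor_r^Q(I,I)$.
\end{defn}

By taking a minimal resolution, $M$ is linear exactly when it has a resolution by free modules $L_r\circ Q$ with $L_r$ of weight $r$. Then $L_r\cong\Tor^Q_r(M,I)$.

The bar construction $BQ$ is spanned by trees whose vertices are labelled by operations of positive weight. A tree with $r$ vertices has degree $r$, and the differential contracts edges. The cobar construction is denoted by $\Omega$. The following facts are standard. See \cite[Chapters~6--7]{LV12}, together with \cite{HM12} for operations of arity zero and \cite{War22} for groupoid colours.

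\begin{thm}\label{thm standard}
Let $Q$ be a connected operad.
\begin{enumerate}
\item $H_r(BQ)\cong\Tor_r^Q(I,I)$.
\item If $Q$ is Koszul, then $Q^\ac$ is the subcooperad of $BQ$ formed by the cycles whose degree equals their weight, and $\Omega Q^\ac\to Q$ is a quasi-isomorphism.
\item The operad $\Com$ of commutative algebras without unit, with the product in weight one, is Koszul. The space $\Com^\ac(n)$ has weight $n-1$ and is dual, up to a sign twist, to the space of multilinear Lie words on $n$ letters.
\end{enumerate}
\end{thm}

In (2), a generator of $\Omega Q^\ac$ of weight $w$ has homological degree $w-1$.

\begin{lem}\label{lem change}
Let $Q\to Q'$ be a morphism of connected operads. Suppose that $Q'$ is Koszul, and that it is linear as a right $Q$-module, with $L=\bigoplus_r\Tor_r^Q(Q',I)$. Then $Q$ is Koszul and $Q^\ac\cong Q'^\ac\circ L$ as collections.
\end{lem}

\begin{proof}
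Choose linear free resolutions $N_\bullet\circ Q'\to I$ over $Q'$ and $L_\bullet\circ Q\to Q'$ over $Q$. By \eqref{eq Kunneth}, the complex
\[N_p\circ(L_\bullet\circ Q)=(N_p\circ L_\bullet)\circ Q\]
is a free resolution of the right $Q$-module $N_p\circ Q'$. Its generators in degree $q$ have weight $p+q$. So $\Tor_q^Q(N_p\circ Q',I)$ is the degree $q$ part of $N_p\circ L$, and has weight $p+q$.

These groups form the first page of a spectral sequence converging to $\Tor^Q_{p+q}(I,I)$. Its differentials preserve weight and lower total degree, so they vanish.
\end{proof}

\subsection{Filtered operads and curvature}

\begin{defn}\label{def filtered}
A \emph{filtered operad} is an operad $P$ with an exhaustive filtration $I=F_0P\subset F_1P\subset\cdots$ such that $F_vP\circ_iF_wP\subset F_{v+w}P$. It is \emph{Koszul} if the connected operad $\gr P$ is Koszul. It is \emph{even} if it has a $\mathbb Z/2$-grading, compatible with composition and the filtration, for which $\gr_wP$ has parity $w$.
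\end{defn}

\begin{prop}\label{prop lift}
Let $P$ be an even Koszul filtered operad and $Q=\gr P$. There is a map $\theta\colon (Q^\ac)^{(2)}\to I$ with the following property. Extend $\theta$ by zero to the other generators of $\Omega Q^\ac$, and then as a derivation. If $d_\Omega$ is the cobar differential, then $d=d_\Omega-\theta$ squares to zero, and there is a quasi-isomorphism
\[\pi\colon P_\infty=(\Omega Q^\ac,d)\longrightarrow P.\]
\end{prop}

\begin{proof}
The generators of weight one form $F_1P/F_0P$, which is the odd part of $F_1P$. This defines $\pi$ on them, and $\pi$ is set to zero on the other generators.

If $e$ is a generator of weight two, then $d_\Omega e$ maps to zero in $\gr_2P$. So $\pi(d_\Omega e)$ is an even element of $F_1P$, and therefore lies in $I$. Call it $\theta(e)$. Then $\pi d=0$.

Let $F_w$ be the span of the trees of total weight at most $w$. It is preserved by $d$, and the associated graded of $\pi$ is the quasi-isomorphism of Theorem~\ref{thm standard}(2).

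We show that $d^2e=0$ by induction on the weight $w$ of the generator $e$. For $w\le2$, this holds by degree. Let $w\ge3$. By induction, the derivation $d^2$ vanishes on all trees whose vertices have weight less than $w$. In particular $F_{w-2}$ is a complex, and $\pi\colon F_{w-2}\to F_{w-2}P$ is a quasi-isomorphism.

The element $z=d(de)=-\theta(d_\Omega e)$ lies in $F_{w-2}$ and has degree $w-3$. It satisfies $dz=d^2(de)=0$ and $\pi z=0$, so it is a boundary in $F_{w-2}$. But $F_{w-2}$ is zero in degrees above $w-3$. Hence $z=0$.

It follows that $\pi$ is a quasi-isomorphism on every $F_w$, and so on their union.
\end{proof}

The map $\theta$ is the \emph{curvature}. In degrees zero and one, $P_\infty$ is a presentation of $P$ by generators of weight one and relations with quadratic and constant terms.

\section{Props and their underlying operads}\label{sec props}

\begin{defn}
A \emph{filtered prop} is a $\kk$-linear symmetric monoidal category $\CC$ that contains $\kk\SSS$ as a symmetric monoidal subcategory with the same objects. It carries an exhaustive filtration $\kk\SSS=F_0\CC\subset F_1\CC\subset\cdots$, compatible with composition and with the monoidal product.
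\end{defn}

Forgetting the monoidal product makes $\CC$ a unary filtered operad. This is the sense in which $\CC$ may be Koszul as a category.

The \emph{underlying operad} of $\CC$ is
\[\op^\CC(S_1,\dots,S_n;T)=\CC(S_1\sqcup\dots\sqcup S_n,T),\qquad n\ge0 .\]
Its algebras are the lax symmetric monoidal linear functors on $\CC$; see \cite[Section~4]{Ray24}. Put $\nu(0)=1$ and $\nu(n)=n-1$ for $n\ge1$. Filter $\op^\CC$ by placing $F_w\CC$, in arity $n$, in filtration $w+\nu(n)$. Thus the binary product and the nullary unit both have weight one.

For $n\ge1$ and $m\ge0$,
\[\nu(n+m-1)=\begin{cases}\nu(n)+\nu(m)-2&\text{if } m=0\text{ and }n\ge2,\\ \nu(n)+\nu(m)&\text{otherwise.}\end{cases}\]
Hence $\op^\CC$ is a filtered operad. If $\CC$ has an even structure that is additive for the monoidal product, then $\op^\CC$ is even.

Let $A=\gr\CC$. The displayed formula shows that $\gr\op^\CC$ has the same operations as $\op^A$. Its composition is that of $\op^A$, with one exception:
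\begin{equation}\label{eq zero rule}
\text{inserting a nullary operation into one of arity at least two gives } 0.
\end{equation}

Let $\Com_\SSS$ be the part of $\op^{\kk\SSS}$ of positive arity. Let $\eta$ be the collection spanned by the nullary operation with output $\varnothing$, in weight one.

\begin{thm}\label{thm prop}
A filtered prop $\CC$ is Koszul as a category if and only if $\op^\CC$ is Koszul. In this case there is an isomorphism of weight graded collections
\[(\gr\op^\CC)^\ac\cong\Com_\SSS^\ac\circ(\eta\oplus(\gr\CC)^\ac).\]
\end{thm}

\begin{proof}
Write $A=\gr\CC$, $Q=\gr\op^\CC$ and $Q'=\gr\op^{\kk\SSS}$. Lemma~\ref{lem change} will be applied to the two morphisms
\[Q\longrightarrow Q'\longrightarrow\Com_\SSS .\]
The first is induced by the monoidal functor $A\to\kk\SSS$ that kills positive weights. The second kills arity zero, which is an ideal by \eqref{eq zero rule}.

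A tree labelled by bijections, modulo $\SSS$ on its inner edges, is an unlabelled tree together with one bijection. Therefore
\[B\Com_\SSS(S_1,\dots,S_n;T)\cong B\Com(n)\otimes\kk\SSS(S_1\sqcup\dots\sqcup S_n,T),\]
and $\Com_\SSS$ is Koszul by Theorem~\ref{thm standard}.

The kernel of $Q'\to\Com_\SSS$ is $\eta$. It has no inputs, so it is the free right module $\eta\circ Q'$. Thus
\[0\to\eta\circ Q'\to Q'\to\Com_\SSS\to0\]
is a linear resolution. By Lemma~\ref{lem change}, $Q'$ is Koszul and $Q'^\ac\cong\Com_\SSS^\ac\circ(I\oplus\eta)$.

Now suppose that $A$ is Koszul, and let $A^\ac\circ A\to I$ be its linear resolution. The category $A$ is the unary part of $Q$, and composition is an isomorphism of left $A$-modules $A\circ Q'\cong Q$. Applying $-\circ_AQ$ gives a complex of free right $Q$-modules
\[A^\ac\circ Q\cong(A^\ac\circ A)\circ Q'.\]
By \eqref{eq Kunneth}, it resolves $I\circ_AQ=Q'$. So $Q'$ is linear over $Q$, with $L=A^\ac$. By Lemma~\ref{lem change}, $Q$ is Koszul and
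\[Q^\ac\cong\Com_\SSS^\ac\circ(I\oplus\eta)\circ A^\ac=\Com_\SSS^\ac\circ(A^\ac\oplus\eta).\]

Conversely, \eqref{eq zero rule} implies that the differential of $BQ$ preserves the number of nullary vertices. A tree with one input and no nullary vertices has only unary vertices. Hence $BA$ is a direct summand of $BQ$, and $A$ is Koszul whenever $Q$ is.
\end{proof}

\section{Brauer diagrams}\label{sec BD}

\subsection{The weight filtration}

A \emph{Brauer diagram} from $S$ to $T$ is a perfect matching of $S\sqcup T$, together with a finite multiset of \emph{loops}, each coloured by an orbit of $\omega$. A pair that meets both $S$ and $T$ joins two points of the same colour. A pair inside $S$ is a \emph{cap}, a pair inside $T$ is a \emph{cup}, and both join points with colours $c$ and $\omega c$. A diagram without loops is \emph{open}.

Diagrams compose by stacking, and any circles so formed are recorded as loops. Let $\BD$ be the $\kk$-linear prop with these diagrams as basis. Given a function $\delta\colon\CCC/\omega\to\kk$, let $\Br$ be the quotient in which each loop is replaced by its value under $\delta$. It has the open diagrams as basis. Let $\dBD\subset\BD$ be spanned by the open diagrams without cups.

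The \emph{weight} of a diagram is
\[\#\text{cups}+\#\text{caps}+2\cdot\#\text{loops}.\]
Consider a composite $g\circ f$. If no cup of $f$ meets a cap of $g$, then weights add. Otherwise, a component containing such a meeting is of one of three types:
\begin{itemize}
\item an interval with at least two cups and caps in total, which has weight at most one in the composite;
\item a circle with at least four cups and caps in total, which has weight two;
\item a circle with one cup and one cap, which has weight two in $\BD$ and weight zero in $\Br$.
\end{itemize}
So all three props are filtered by weight. The parity of the weight of a diagram from $S$ to $T$ is that of $(|T|-|S|)/2$, so they are also even. The same list proves the next lemma.

\begin{lem}\label{lem gr}
In $\gr\Br$, a composite $g\circ f$ of diagrams is zero exactly when a cup of $f$ meets a cap of $g$. In $\gr\BD$, it is zero exactly when a cup of $f$ meets a cap of $g$ at one end only. All other composites are computed as in $\BD$.
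\end{lem}

\subsection{Morse diagrams}

\begin{defn}
A \emph{Morse diagram} $X$ from $S$ to $T$ consists of:
\begin{itemize}
\item a finite set $E(X)$ of cups and caps, each with two legs coloured $c$ and $\omega c$ for some $c\in\CCC$;
\item a colour-preserving bijection
\[S\sqcup\{\text{legs of cups}\}\longrightarrow T\sqcup\{\text{legs of caps}\},\]
whose pairs are called \emph{wires}.
\end{itemize}
The \emph{weight} of $X$ is $|E(X)|$. Isomorphisms of Morse diagrams are required to fix $S$ and $T$.
\end{defn}

Geometrically, $X$ is a compact one-manifold with boundary $S\sqcup T$, on which minima and maxima alternate. A \emph{small circle} is a component with one cup and one cap. Write $u\prec v$ if a wire runs from the cup $u$ to the cap $v$.

Let $\det X=\Lambda^{|E(X)|}\kk^{E(X)}$. An automorphism of $X$ acts on this line by the sign of the permutation that it induces on $E(X)$.

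\begin{thm}\label{thm BD}
The categories $\BD$, $\Br$ and $\dBD$ are Koszul. For $\CC$ any of these,
\[(\gr\CC)^\ac(S;T)\cong\bigoplus_X(\det X)_{\Aut X}.\]
The sum is over isomorphism classes of Morse diagrams from $S$ to $T$: all of them for $\Br$, those without small circles for $\BD$, and those without cups for $\dBD$.
\end{thm}

\begin{proof}
Let $A=\gr\CC$. In degree $r$, the complex $BA(S;T)$ has a basis of composable sequences $f_r|\cdots|f_1$ of diagrams of positive weight, modulo relabelling of the intermediate sets.

Draw each loop of each $f_i$ as a small circle, and stack the diagrams without straightening any wires. This gives a Morse diagram $X$ and a surjection $\ell\colon E(X)\to\{1,\dots,r\}$, which records the factor containing each cup or cap. The function $\ell$ is \emph{admissible}, in the following sense. Whenever $u\prec v$,
\begin{equation}\label{eq admissible}
\begin{cases}
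\ell(u)\le\ell(v)&\text{if $\CC=\BD$ and $u,v$ form a small circle,}\\
\ell(u)<\ell(v)&\text{otherwise.}
\end{cases}
\end{equation}
Conversely, cutting the wires of $X$ between consecutive levels of an admissible $\ell$ recovers the sequence. So the basis is in bijection with the isomorphism classes of pairs $(X,\ell)$. For $\dBD$, only diagrams without cups occur.

The bar differential is the alternating sum of the ways of merging two consecutive levels. By Lemma~\ref{lem gr}, a term is zero exactly when the merged function is not admissible. In particular, the differential does not change $X$, and
\[BA(S;T)\cong\bigoplus_XC_\bullet(X)_{\Aut X},\]
where $C_r(X)$ is spanned by the admissible surjections $E(X)\to\{1,\dots,r\}$.

Surjections $E(X)\to\{1,\dots,r\}$ index the open $r$-dimensional faces of the arrangement of hyperplanes $t_u=t_v$ in $\R^{E(X)}$. The boundary of a face is the alternating sum of the faces obtained by merging consecutive levels. The admissible faces make up the locally closed convex cone $K_X$ defined by the inequalities \eqref{eq admissible}, with $t$ in place of $\ell$. Hence $C_\bullet(X)$ is the cellular Borel--Moore chain complex of $K_X$. There are two cases.

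Suppose that $\CC=\BD$ and that $X$ has a small circle, with cup $u$ and cap $v$. No other inequality involves $t_u$ or $t_v$. So $K_X$ has the closed half-plane $\{t_u\le t_v\}$ as a factor, and its Borel--Moore homology is zero.

In all other cases, $K_X$ is open and convex. It is nonempty, because every cup can be placed below every cap. So it is homeomorphic to $\R^{E(X)}$, and its homology is the orientation line $\det X$, in degree $|E(X)|$.

Coinvariants for the finite group $\Aut X$ are exact. So the homology of $BA$ is as stated, and its degree equals its weight.
\end{proof}

The proof also gives the cooperad structure. After choosing an orientation of $E(X)$, the class $[X]$ is the signed sum of all admissible bijections $\ell$. Therefore
\begin{equation}\label{eq coproduct}
\Delta[X]=\sum_{E'}[X'']\otimes[X'].
\end{equation}
Here $E'$ runs over the subsets of $E(X)$ that are downward closed for $\prec$. The diagrams $X'$ and $X''$ are the lower and upper parts obtained by cutting $X$ above $E'$, and their orientations concatenate to that of $X$.

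\begin{cor}\label{cor closed}
The space $(\gr\BD)^\ac(S;T)$ is the tensor product of the span of the Morse diagrams without circles and a polynomial algebra on elements $z_{c,n}$ of weight $2n$. Here $c\in\CCC/\omega$ and $n\ge2$, and $n$ is required to be odd if $c$ is a fixed point of $\omega$. For $\Br$, the value $n=1$ is also allowed.
\end{cor}

\begin{proof}
Automorphisms fix the interval components, since they fix the boundary. A circle is determined by its colour $c$ and its number $n$ of cups. It has $2n$ cups and caps in total, so exchanging two equal circles is even.

A rotation acts in the same way on cups as on caps, so it is even. A reflection passes through two opposite elements of $E(X)$ and exchanges their legs. It respects colours exactly when $c$ is fixed by $\omega$. It induces $n-1$ transpositions, so it is odd exactly when $n$ is even.
\end{proof}

\section{Wiring diagrams and homotopy circuit algebras}\label{sec WD}

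The operad of wiring diagrams is $\WD=\op^{\BD}$, and its algebras are the circuit algebras \cite[Section~4]{Ray24}. When $\omega$ has no fixed points, they are the coloured wheeled props \cite{DHR20}.

\begin{thm}\label{thm WD}
For every palette, the operad $\WD$ is Koszul. There is a quasi-free resolution $\WD_\infty\to\WD$, with differential $d_\Omega-\theta$, whose generators form the collection
\[\Com_\SSS^\ac\circ\Big(\eta\oplus\bigoplus_X(\det X)_{\Aut X}\Big).\]
Here $X$ runs over the Morse diagrams without small circles, and a generator of weight $w$ has degree $w-1$. The same holds for $\op^{\Br}$ and $\op^{\dBD}$, with $X$ as in Theorem~\ref{thm BD}.
\end{thm}

\begin{proof}
By Theorems~\ref{thm BD} and~\ref{thm prop}, the three operads are Koszul and have the stated duals. They are even, so Proposition~\ref{prop lift} applies.
\end{proof}

Explicitly, a generator with inputs $S_1,\dots,S_n$ is given by:
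\begin{itemize}
\item an element of $\Com^\ac(n+h)$, for some $h\geq 0$, in which $h$ of the letters are copies of $\eta$;
\item oriented Morse diagrams $X_i$ from $S_i$ to $T_i$, for $1\le i\le n$;
\item a bijection from $T_1\sqcup\dots\sqcup T_n$ to the output.
\end{itemize}
Its weight is $(n+h-1)+h+\sum_i|E(X_i)|$. The generators are those of positive weight.

\begin{ex}
The generators of degree zero are the product, the empty diagram, the caps and the cups. Those of degree one impose the following relations:
\begin{itemize}
\item the product is associative, with the empty diagram as unit;
\item a cup or cap applied to one factor of a product may be applied after the product instead;
\item disjoint cups and caps commute;
\item a cup and a cap that share exactly one wire cancel.
\end{itemize}
Commutativity is part of the symmetry of the product generator. The curvature comes from the unit relation and the cancellation relation. For $\op^{\Br}$, the small circle gives one more relation of each colour, which sets the loop equal to $\delta$.
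\end{ex}

\begin{defn}
A \emph{homotopy circuit algebra} is a $\WD_\infty$-algebra in chain complexes.
\end{defn}

\begin{cor}
Restriction along $\WD_\infty\to\WD$ gives an equivalence between the homotopy theories of dg circuit algebras and of homotopy circuit algebras. In particular, every homotopy circuit algebra is quasi-isomorphic to a strict one.
\end{cor}

\begin{proof}
In characteristic zero, a colour-preserving quasi-isomorphism of coloured dg operads induces a Quillen equivalence between their categories of algebras \cite{Hin15}.
\end{proof}

\section{The problem of loops}\label{sec loops}

Proposition~\ref{prop lift}, applied to the category $\BD$ itself, gives a quasi-free resolution $\BD_\infty\to\BD$. Its generators are the classes $[X]$ of positive weight. Its differential is given by \eqref{eq coproduct}, together with the curvature on zigzags of weight two.

If $X$ has no circles, then neither do the diagrams $X'$ and $X''$ in \eqref{eq coproduct}. So the diagrams without circles generate a dg subcategory $\BD^\circ_\infty\subset\BD_\infty$. By Corollary~\ref{cor closed}, it contains all generators of degree at most two.

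\begin{thm}\label{thm circles}
There is an isomorphism of graded vector spaces
\[H_*\BD^\circ_\infty(S,T)\cong\kk\{\text{open Brauer diagrams }S\to T\}\otimes\Sym(\kappa_{c,n}),\]
where $\kappa_{c,n}$ has degree $2n-2$. Here $c\in\CCC/\omega$ and $n\ge1$, and $n$ is required to be odd if $c$ is a fixed point of $\omega$.
\end{thm}

\begin{proof}
Filter by weight. The associated graded complex has differential $d_\Omega$, and is spanned by composable sequences of oriented Morse diagrams without circles.

Stacking such a sequence gives an arbitrary Morse diagram $X$, an orientation of $E(X)$, and a surjection $\ell\colon E(X)\to\{1,\dots,r\}$. The function $\ell$ satisfies $\ell(u)\le\ell(v)$ whenever $u\prec v$, and it is not constant on any circle. Every such function occurs. The homological degree is $|E(X)|-r$.

By \eqref{eq coproduct}, the differential splits one level into two in all permitted ways. Multiply each basis vector by $(-1)^{s_1+\dots+s_{r-1}}$, where $s_i$ is the number of elements in the first $i$ levels. Up to an overall sign, this turns the cobar signs into alternating signs. So the summand of $X$ is
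\[\big(C_c^\bullet(K^\circ_X)\otimes\det X\big)_{\Aut X},\]
where $C^\bullet_c$ denotes compactly supported cellular cochains, and
\[K^\circ_X=\{t\in\R^{E(X)}: t_u\le t_v\text{ if }u\prec v,\ t\text{ is not constant on any circle}\}.\]

This space is a product over the components of $X$, and the factors are as follows.
\begin{itemize}
\item An interval without cups or caps gives a point. An interval with exactly one gives $\R$. Both contribute one class, of homological degree zero.
\item An interval with $j\ge2$ cups and caps gives $\R\times[0,\infty)^{j-1}$, which has no compactly supported cohomology.
\item A circle with $n$ cups gives the product of the diagonal $\R$ with a closed pointed convex cone of dimension $2n-1$, from which the apex has been removed. This is homeomorphic to the product of $\R\times\R_{>0}$ and a closed disc. It contributes one class, with $r=2$, and so of homological degree $2n-2$. Symmetries of the circle act trivially on this class, since they preserve the translation and scaling directions.
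\end{itemize}
Thus $X$ contributes only if its intervals form an open Brauer diagram. The classes of the circles have even degree, so $\Aut X$ acts only through $\det X$. The sign computation in Corollary~\ref{cor closed} now gives the stated answer for the associated graded complex.

This homology is concentrated in even degrees. The filtration is bounded below and exhaustive, so its spectral sequence converges and degenerates.
\end{proof}

The class $\kappa_{c,1}$ is the ordinary loop. Since $\BD_\infty$ has no homology in positive degrees, every class involving some $\kappa_{c,n}$ with $n\ge2$ dies when the circle generators are added. The generator $z_{c,n}$ has degree $2n-1$, one more than $\kappa_{c,n}$. So the first circle generator occurs in degree three for wheeled props, and in degree five for unoriented circuit algebras.

\begin{rmk}
The degrees of the $\kappa_{c,n}$ are those of the rational homology of $BO(2)$ when $c$ is fixed by $\omega$, and of $BSO(2)$ otherwise. So the groups in Theorem~\ref{thm circles} have the dimensions of the rational homology groups of the mapping spaces in the one-dimensional bordism category, where circles retain their diffeomorphisms; compare \cite{Ste21}. In a category of Brauer diagrams a loop has no symmetries, and the circle generators account for this difference.
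\end{rmk}

\end{document}
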